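# Solar, atmospheric and LSND neutrino oscillations from minimal low scale quark-lepton unification

Claude

*Autonomous unpublished manuscript*

## Abstract

The alternative $SU(4)\otimes SU(2)_L\otimes SU(2)_R$ model was thought to need a mirror sector in order to explain the solar, atmospheric and LSND neutrino data together. We show that it needs no new fields. Its coloured scalars generate a one-loop Majorana mass which can reproduce any three-neutrino mass matrix, and we give the solution in closed form. The required Yukawa couplings have no strong hierarchy because $m_bm_e$, $m_sm_\mu$ and $m_dm_\tau$ are of similar size. With a small bare mass and a tuning of the right-handed mixing matrix, the same fields also accommodate an eV scale sterile neutrino with arbitrary mixing.

## I. Introduction

Lepton number may be a fourth colour, as Pati and Salam proposed [1]. This idea can be tested directly only if $SU(4)$ is broken at a low scale, and rare meson decays and small neutrino masses then become serious obstacles. Foot's alternative 422 model [2,3] addresses both by placing the left-handed leptons in $SU(4)$ singlets. The gauge leptoquark couples chirally to the known fermions, and the ordinary neutrinos have no tree level mass.

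Yoon and Foot [4] asked whether the radiative masses of this model fit the data. They found schemes for the atmospheric and LSND anomalies, but had to add a mirror sector to include the solar anomaly. A sequel [5] fitted the solar and LSND data instead, and used the mirror sector for the atmospheric anomaly. Neither paper obtained solar and atmospheric oscillations together from the minimal model.

Later work has taken other routes. Dolan, Dutka and Volkas [6] studied how exotic fermions, including those of this model, relax the meson decay limits. Low scale theories with realistic neutrino masses usually add gauge singlet fermions [7,8]. A recent Pati-Salam model with one-loop neutrino masses uses larger fermion multiplets and a scale near $5\times10^{13}$ GeV [9]. We know of no demonstration that the fields of Ref. [2] suffice for three-flavour oscillations.

The calculations of Refs. [2–5] contain only colourless bosons in the loops. However, the model also has two coloured scalars of charge $-1/3$, and mixing between such leptoquarks is a known source of neutrino mass [10]. We will show that a single quartic coupling mixes them while leaving $W_L$ and $W_R$ unmixed. The resulting mass matrix can have any eigenvalues, angles and phases.

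The paper is organised as follows. Section II lists the data, and Section III defines the model. In Section IV we calculate the active, sterile and Dirac mass matrices. In Section V we solve for the Yukawa couplings and give an example. In Section VI we add the LSND neutrino, and Section VII concludes. The vacuum and scalar spectrum are derived in the Appendix.

## II. The oscillation data

### A. Solar, atmospheric and reactor neutrinos

These data are described by three active neutrinos. For normal ordering the current global fit [11] gives

$$
\sin^2\theta_{12}=0.304,\quad \sin^2\theta_{23}=0.48,\quad \sin^2\theta_{13}=0.0224,
$$
$$
\delta m^2_{21}=7.45\times10^{-5}\ {\rm eV}^2,\quad \delta m^2_{31}=2.514\times10^{-3}\ {\rm eV}^2, \tag{1}
$$

with $\delta_{CP}=180^\circ$ allowed at $1\sigma$.

### B. LSND data

An oscillation explanation of LSND [12] needs a fourth state with mass near 1 eV. MicroBooNE has excluded the explanation by a single sterile neutrino at 95% C.L. [13]. We therefore take Eq. (1) as our main target. We treat LSND separately, in order to answer the question posed in Ref. [4].

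## III. The model

We use left-handed two-component fermions. Each generation consists of

$$
Q=(q,\Psi)\sim(4,2,1),\qquad Q^c=(d^c,e^c;\,u^c,N)\sim(\bar4,1,2),\qquad f=(\Psi^c,L)\sim(1,2,2).
$$

Here $L=(\nu,e)$, the heavy leptons are $\Psi=(E^0,E^-)$ and $\Psi^c=(\bar E^+,\bar E^0)$, and $N$ is the conjugate of $\nu_R$. The scalars $\chi_L\sim(4,2,1)$, $\chi_R\sim(4,1,2)$ and $\phi\sim(1,2,2)$ have components

$$
\chi_L=\begin{pmatrix}R^{2/3}&R^{-1/3}\\ \eta^0&\eta^-\end{pmatrix},\qquad
\chi_R=\begin{pmatrix}T^{2/3}&S^{-1/3}\\ \chi^0&h^-\end{pmatrix},\qquad \phi=(H_u,H_d).
$$

The upper rows are colour triplets. For doublets we write $A\cdot B=A_1B_2-A_2B_1$ and $\tilde H=(H_2^*,-H_1^*)$. The Yukawa couplings of Ref. [2] then read

$$
\begin{aligned}
-\mathcal L={}&y_1\,(q\cdot\Psi^c\,T^\dagger+q\cdot L\,S^\dagger+\Psi\cdot\Psi^c\chi^{0*}+\Psi\cdot L\,h^+)\\
&+y_2\,(d^cL\cdot R+e^cL\cdot\eta-u^c\Psi^c\cdot R-N\Psi^c\cdot\eta)\\
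&+(u^cq+N\Psi)\cdot(y_3H_u+y_4\tilde H_d)+(d^cq+e^c\Psi)\cdot(y_4\tilde H_u-y_3H_d)+{\rm H.c.}
\end{aligned}\tag{2}
$$

The row and column indices belong to $(Q,f)$ for $y_1$, to $(Q^c,f)$ for $y_2$, and to $(Q,Q^c)$ for $y_{3,4}$. Gauge invariance also allows $m_{bare}\,L\cdot\Psi^c$, with $m_{bare}$ a symmetric matrix. As in Ref. [4], we set it to zero, until Section VI.

We take the renormalisable, baryon number conserving potential

$$
\begin{aligned}
V={}&a_1({\rm Tr}\,\chi_R^\dagger\chi_R-w_R^2)^2+a_2({\rm Tr}\,\phi^\dagger\phi-u_2^2)^2+a_3|\phi\chi_R|^2+a_4|\mu\chi_L-\tilde\phi\chi_R|^2\\
&+a_5\det(\chi_R^\dagger\chi_R)+a_6\det(\chi_L^\dagger\chi_L)+\big[\lambda\det(\chi_L^\dagger\chi_R)+{\rm H.c.}\big],
\end{aligned}\tag{3}
$$

with $a_i>0$ and $|\lambda|^2<a_5a_6$. With $a$ an $SU(4)$ index, the contractions are

$$
(\phi\chi_R)^a=H_u\chi_R^{a2}-H_d\chi_R^{a1},\qquad (\tilde\phi\chi_R)^a=\tilde H_u\chi_R^{a1}+\tilde H_d\chi_R^{a2}.
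$$

This is not the most general potential, but it is enough to exhibit solutions. In the Appendix we prove that its global minimum is, up to gauge transformations,

$$
\langle\chi^0\rangle=w_R,\qquad \langle H_u^0\rangle=u_2,\qquad \langle H_d^0\rangle\equiv u_1=0,\qquad \langle\eta^0\rangle\equiv w_L=u_2w_R/\mu . \tag{4}
$$

We have $v^2\equiv u_2^2+w_L^2=(174\ {\rm GeV})^2$. Three properties of this vacuum are important.

1. $W_L$ does not mix with $W_R$.
2. The fields $\eta,H_u$ do not mix with $h,H_d$.
3. $S$ and $R^{-1/3}$ mix through the term $\lambda w_Lw_R\,R^{-1/3\,\dagger}S+{\rm H.c.}$

After changing the signs of $d$, $e$ and $E^-$, the fermion mass terms are

$$
uM_uu^c+dM_dd^c+e^cM_le+E^-(M_E\bar E^++M_de^c)+E^0(M_E\bar E^0+M_uN)+NM_l\bar E^0, \tag{5}
$$

where $M_E=y_1w_R$, $M_l=y_2w_L$, $M_u=y_3u_2$ and $M_d=y_4u_2$.

We choose a basis in which $M_l={\rm diag}(m_e,m_\mu,m_\tau)$ and the $d$ fields are mass eigenstates. Then $M_u=K_L^T\hat M_uY$, where $K_L$ is the CKM matrix, $\hat M_u$ is diagonal and $Y$ is unitary. The measured masses and mixings leave $Y$ and the complex matrix $M_E$ free. Mixing of the charged leptons with $E^-$ corrects their mass matrix only at relative order $M_d^2/M_E^2$, which we neglect.

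## IV. Neutrino mass

We work in the 't Hooft-Feynman gauge with Euclidean momenta, and write $\int_k=\int d^4k/(2\pi)^4$ and $\Delta_m=1/(k^2+m^2)$.

All the scalar loops we need have one form. Suppose that $-\mathcal L$ contains $n\,a\,\psi\,\Phi_1+n'b\,\psi'\Phi_2+\psi\mathcal M\psi'$. Integrating out $\psi$ and $\psi'$ gives the mass term $n\Sigma n'$, with

$$
\Sigma=-\int_k a\,(k^2+\mathcal M^*\mathcal M^T)^{-1}\mathcal M^*\,b^T\,\langle\Phi_1\Phi_2\rangle(k). \tag{6}
$$

Wave function corrections cannot give mass to a massless state, so they affect the light masses only at higher order.

### A. Majorana mass matrix of the ordinary neutrinos

The field $\nu$ is absent from Eq. (5). Provided the tree level matrix of the other nine neutral fermions is nonsingular, the light mass matrix at one loop is the $\nu\nu$ self-energy at zero momentum.

Apart from its diagonal $Z$ and $Z'$ couplings, $\nu$ has exactly six vertices. They connect it to

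$$
(e,W_L),\quad(\bar E^+,W_R);\qquad (e^c,\eta^-),\quad(E^-,h^+);\qquad (d,S^\dagger),\quad(d^c,R^{-1/3}).
$$

The $Z$ and $Z'$ loops contain only the massless $\nu$ and give no mass. There is no tadpole contribution, since $\nu$ couples to no neutral scalar.

In any other mass diagram the two internal fermion fields must carry opposite charges. The two vertices must therefore be one of the three pairs displayed. The first pair gives zero by property 1, and the second gives zero by property 2.

Only the leptoquark loop remains. If $m_S$ and $m_R$ are the masses of the two charge $-1/3$ eigenstates, then

$$
\langle S^\dagger R^{-1/3}\rangle=-\lambda w_Lw_R\,\Delta_{m_S}\Delta_{m_R}.
$$

We put $a=y_1^T$, $b=y_2^T$ and $\mathcal M=M_d$ in Eq. (6), sum over colour and symmetrise. Dropping the quark masses in the denominator, we find

$$
\boxed{\,m_\nu=\kappa\,(DM_E+M_E^TD^T),\qquad D\equiv M_lM_d^\dagger,\qquad \kappa=\frac{3\lambda}{16\pi^2}\,\frac{\ln(m_S^2/m_R^2)}{m_S^2-m_R^2}\,}\tag{7}
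$$

The loop function is the standard one [10]. Equation (7) is the complete one-loop result for the potential (3), and the explicit factors of $w_L$ and $w_R$ have cancelled.

The product $m_lm_dM_E$ also occurs in the $W_L$–$W_R$ loop of Ref. [2]. That term is proportional to $u_1u_2$ and was discarded as small in Refs. [4,5].

### B. Majorana mass matrix $M_R$

Integrating out the heavy neutral leptons in Eq. (5) sets

$$
\bar E^0=-M_E^{-1}M_uN,\qquad E^0=-(M_E^T)^{-1}M_lN. \tag{8}
$$

This gives the known tree level term $-NM_lM_E^{-1}M_uN$ [3,4], which is of order $v^2$.

There is also a one-loop term which survives as $v\to0$. It must contain the mass $M_E$, so it joins the vertex $N\Psi^c\eta$ to $N\Psi H_u$. (The alternative vertex $N\Psi\tilde H_d$ is excluded by property 2.) The diagram is of the type familiar from scotogenic models [14].

Neglecting electroweak masses, each of the two doublet components supplies a propagator $(u_2w_L/v^2)(\Delta_0-\Delta_{m_H})$, where $m_H$ is the mass of the heavy $\eta$–$H_u$ doublet. The integral is

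$$
\int_k\frac{\Delta_0-\Delta_{m_H}}{k^2+x}=\frac{\Lambda(x)}{16\pi^2},\qquad \Lambda(x)=\frac{m_H^2\ln(m_H^2/x)}{m_H^2-x}>0 .
$$

Adding the two terms gives

$$
M_R=CY+Y^TC^T,\qquad C=M_lG\hat M_u, \tag{9}
$$
$$
G=-M_E^{-1}F(M_EM_E^\dagger)K_L^T,\qquad F(x)=1+\frac{x\Lambda(x)}{8\pi^2v^2}.
$$

The calculation of Refs. [3–5] corresponds to $F=1$. Since $8\pi^2v^2=(1.55\ {\rm TeV})^2$, the loop is in fact the larger term when $m_H\gtrsim M_E\gtrsim1.6$ TeV.

### C. Dirac mass matrix

A loop joining $\nu$ to $N$, $E^0$ or $\bar E^0$ cannot be coloured. This is because $\nu$ couples only to down-type quarks, and the other three fields only to up-type quarks. Properties 1 and 2 leave three chirality-changing contributions:

- $\nu N$ mixing from the vertices $\nu e^c\eta^-$ and $NE^-H_u^+$;
- $\nu E^0$ mixing from the vertices $\nu E^-h^+$ and $E^0e^cH_d^-$;
- $\nu\bar E^0$ mixing from $W_L$ or $W_R$ exchange with an $e$–$\bar E^+$ propagator.

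To leading order in the light charged fermion masses, the fermion factor in Eq. (6) is $(k^2+M_E^*M_E^T)^{-1}M_d^*$ for the $E^-$–$e^c$ line. Using the propagators (A2) and Eq. (8), we obtain

$$
m_D=B_1M_u+B_2M_l . \tag{10}
$$

Up to signs that we will not need,

$$
B_1=\frac{D\,\Lambda(M_EM_E^\dagger)}{16\pi^2v^2},\qquad
B_2=\frac{M_E^T\,J(M_E^*M_E^T)\,M_d^*M_u^T\,(M_E^T)^{-1}}{16\pi^2w_R^2}, \tag{11}
$$

where

$$
J(x)=\int_0^\infty\!\frac{t\,dt}{t+x}\left[\frac1{t+M_{W_R}^2}-\frac1{t+m_{H'}^2}\right],\qquad |J|\le\left|\ln\frac{m_{H'}^2}{M_{W_R}^2}\right| ,
$$

and $m_{H'}$ is the mass of the physical $h$–$H_d$ scalar.

The gauge loops give a $\nu\bar E^0$ mass of order $g^2D/(16\pi^2M_E)$ times a logarithm. By Eq. (8) they correct $B_1$ at relative order $M_W^2/M_E^2$, and we omit them.

The six light states thus have the mass matrix

$$
\begin{pmatrix}m_\nu&m_D\\ m_D^T&M_R\end{pmatrix}. \tag{12}
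$$

The see-saw term $-m_DM_R^{-1}m_D^T$, on which Refs. [4,5] relied, is formally of two-loop order. It is enhanced by the small value of $M_R$, so we check its size below.

## V. Mixing between generations: neutrino mass dominated by coloured scalars

### A. Reversed pairing of quarks and leptons

Kaon decays rule out the ordinary pairing of quark and lepton generations at a low scale [2,15]. One of the alternatives listed in Ref. [3], and used in scheme (c) of Ref. [4], is

$$
b\leftrightarrow e,\qquad s\leftrightarrow\mu,\qquad d\leftrightarrow\tau .
$$

We adopt it, and order the quarks as $(b,s,d)$ and $(t,c,u)$. The running masses at 1 TeV are approximately [16]

$$
(m_b,m_s,m_d)=(2430,\ 47,\ 2.5)\ {\rm MeV},\qquad (m_e,m_\mu,m_\tau)=(0.50,\ 105,\ 1780)\ {\rm MeV},
$$

and $(m_t,m_c,m_u)=(151,\ 0.53,\ 0.0011)$ GeV. Hence

$$
D={\rm diag}(m_bm_e,\ m_sm_\mu,\ m_dm_\tau)\simeq{\rm diag}(1.2,\ 4.9,\ 4.5)\times10^{-3}\ {\rm GeV}^2. \tag{13}
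$$

The quark and lepton hierarchies have almost cancelled. The largest and smallest entries differ by a factor of 4.1, compared with more than 300 for each of the other five permutations. A matrix $M_E$ without special structure therefore gives an $m_\nu$ without special structure, and such matrices typically have large mixing angles [17].

### B. Solution for arbitrary masses and mixings

Let the desired nonzero mass matrix be

$$
m=U^*{\rm diag}(\mu_1,\mu_2,\mu_3)U^\dagger,\qquad 0\le\mu_1\le\mu_2\le\mu_3,
$$

with $U$ unitary. Every complex symmetric matrix has this form. For inverted ordering the columns of the usual mixing matrix are permuted. We choose

$$
\boxed{\,M_E=\frac1{2\kappa}\,D^{-1}U^*ZU^\dagger,\qquad Z=\begin{pmatrix}\mu_1&\mu_3&0\\-\mu_3&\mu_2&0\\0&0&\mu_3\end{pmatrix}}\tag{14}
$$

Since $Z+Z^T=2\,{\rm diag}(\mu_1,\mu_2,\mu_3)$, Eq. (7) gives $m_\nu=m$.

The freedom to add an antisymmetric matrix is a general feature of such mass formulas [18]. Here it is essential, because $M_E$ is itself a physical mass matrix. Without the off-diagonal entries of $Z$, a massless neutrino would imply a massless $E$ lepton.

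We now show that the choice (14) keeps all three $E$ leptons heavy. The singular values of $Z$ are $\mu_3$ and

$$
z_\pm=\sqrt{\mu_3^2+\tfrac14(\mu_1+\mu_2)^2}\ \pm\ \tfrac12(\mu_2-\mu_1).
$$

The derivative of the square root with respect to $\mu_1$ or $\mu_2$ lies between 0 and $1/2$. So $z_+$ is largest, and $z_-$ smallest, at $\mu_1=0$, $\mu_2=\mu_3$, where $z_\pm=\mu_3(\sqrt5\pm1)/2$.

Multiplying a matrix by $U^*ZU^\dagger$ changes each ordered singular value by a factor between the extreme singular values of $Z$. The $E$ lepton masses can therefore be labelled so that

$$
\frac{\sqrt5-1}{2}\ \le\ \frac{2|\kappa|D_{ii}M_{E_i}}{\mu_3}\ \le\ \frac{\sqrt5+1}{2}. \tag{15}
$$

Their common scale is set freely by $\lambda$, and the ratio of the largest to the smallest is at most $2.62\times4.1<11$.

**Thus, at one loop and with $m_{bare}=0$, the minimal model reproduces every three-neutrino mass matrix, with $E$ lepton masses within a factor of 11 of one another.** This covers both orderings, any lightest mass and all CP phases. For normal ordering with $\mu_1=0$, the interval in Eq. (15) narrows to $[0.917,\,1.090]$.

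### C. An example

Take Eq. (1) with $\delta_{CP}=180^\circ$, a massless lightest neutrino and no Majorana phases. For the bosons take

$$
w_R=m_S=m_{H'}=60\ {\rm TeV},\qquad m_R\simeq m_H=10\ {\rm TeV},\qquad w_L=20\ {\rm GeV},\qquad \lambda=0.155 .
$$

Then $\kappa=3.01\times10^{-12}\ {\rm GeV}^{-2}$, and Eqs. (13) and (14) give

$$
M_E\simeq\begin{pmatrix}0.51&4.67&-5.83\\-1.28&0.92&0.48\\0.98&1.07&1.03\end{pmatrix}{\rm TeV}. \tag{16}
$$

The $E$ leptons have masses 1.6, 1.8 and 7.5 TeV. Note that the neutrino mass scale is obtained with a quartic coupling $\lambda$ of ordinary size.

To check the see-saw term we take $Y=1$, which makes the right-handed CKM matrix trivial, as in Ref. [4]. The dominant entry of Eq. (9) is then $(M_R)_{e\tau}$. It joins two states into a quasi-Dirac pair of mass

$$
m_\tau m_t|G_{\tau t}|\simeq0.9\ {\rm GeV},
$$

where $|G_{\tau t}|\simeq3.3\ {\rm TeV}^{-1}$. Eliminating this pair leaves a state of mass

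$$
2m_\mu m_c\left|G_{\mu c}-G_{\mu t}G_{\tau c}/G_{\tau t}\right|\simeq0.18\ {\rm MeV}.
$$

Its flavour vector $n$ has $|M_un|\simeq m_c$ and $|M_ln|\simeq1.3\,m_\mu$.

With $M_{W_R}\simeq17$ TeV, Eq. (11) gives $\|B_1\|<4\times10^{-9}$ and $\|B_2\|<8\times10^{-9}$. The light state therefore has a Dirac mass of at most about 3 eV, and shifts $m_\nu$ by less than $6\times10^{-5}$ eV. The two members of the heavy pair have Dirac masses of at most about 600 eV and 14 eV, and shift it by about $2\times10^{-5}$ eV at most. The whole see-saw term is below $10^{-4}$ eV, or roughly 1% of $\sqrt{\delta m_{21}^2}$.

We have not calculated the irreducible two-loop diagrams, including those associated with couplings omitted from Eq. (3). Since Eq. (11) is suppressed by small quark masses, their contribution to $m_D$ may be comparable to it. However, the linear map $M_E\mapsto m_\nu$ in Eq. (7) is onto the symmetric matrices. By the implicit function theorem, any sufficiently small smooth correction can be absorbed into $M_E$. The fit therefore persists in a neighbourhood of the potential (3).

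### D. The symmetry breaking scale

The one-loop solution does not require a large $w_R$. For instance, $w_R=m_S=10$ TeV, $m_R=2$ TeV and $\lambda\simeq0.005$ give the same $\kappa$ and the same Eq. (16), with the gauge bosons inside the range assumed in Ref. [4].

We chose a higher scale because of flavour data obtained since then. With the reversed pairing, the gauge leptoquark induces $w_R^{-2}(\bar s\gamma^\alpha P_Rb)(\bar e\gamma_\alpha P_R\mu)$. This gives

$$
\frac{d\Gamma(B\to K\mu e)}{dq^2}=\frac{|\mathbf p_K|^3f_+^2(q^2)}{192\pi^3w_R^4}.
$$

For the usual form factor, with $f_+(0)\simeq0.33$, the branching ratio is about $10^{-9}(60\ {\rm TeV}/w_R)^4$. The LHCb limit of about $7\times10^{-9}$ [19] then requires $w_R\gtrsim40$ TeV. This bound applies equally to scheme (c) of Ref. [4], and improved searches will test our example.

We have not made a global flavour fit. The light $N$ states also raise the cosmological problem studied in Ref. [5], where a low reheating temperature was invoked. We do not re-examine it here.

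## VI. An LSND neutrino without mirror symmetrisation

### A. The range of the sterile neutrino mass

Write $C=\mathcal A\hat C\mathcal B$, with $\mathcal A,\mathcal B$ unitary and $\hat C={\rm diag}(s_1,s_2,s_3)$, where $s_1\ge s_2\ge s_3$. Weyl's inequality for singular values states that $s_3(X+X')\le s_2(X)+s_2(X')$. Applied to Eq. (9), it shows that for every $Y$ the smallest singular value of $M_R$ obeys

$$
M_{N_1}\le2s_2\le2m_\tau m_c\|G\|\le2m_\tau m_c\left(\frac1{M_E^{\min}}+\frac{m_H}{8\pi^2v^2}\right). \tag{17}
$$

The last step uses $\sqrt x\,\Lambda(x)\le m_H$. For our example the bound is 9 MeV.

Conversely, any $m_s$ with $0\le m_s\le2s_2$ is a mass eigenvalue of $M_R$ for some $Y$. (In this section $m_s$ denotes the sterile mass.) To see this, choose a real unit vector $n$ with

$$
n_2=\frac{m_s}{2s_2},\qquad s_1^2n_1^2+s_3^2n_3^2=s_2^2(1-n_2^2).
$$

This is possible because $s_1\ge s_2\ge s_3$, and it implies $|\hat Cn|=s_2$.

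Let $e_i$ be the standard basis vectors, and compare the pairs

$$
(n,\ m_sn-s_2e_2)\qquad{\rm and}\qquad(e_2,\ \hat Cn).
$$

In each pair the lengths are $1$ and $s_2$, and the scalar product is $m_s/2$. Hence a real orthogonal matrix $O$ maps the first pair to the second. It follows that

$$
(\hat CO+O^T\hat C)\,n=s_2e_2+(m_sn-s_2e_2)=m_sn. \tag{18}
$$

Now set $Y=\mathcal B^\dagger O\mathcal A^T$, so that $M_R=\mathcal A(\hat CO+O^T\hat C)\mathcal A^T$. The state $N_s$ with flavour vector $n_s=\mathcal A^*n$ has mass $m_s$ and no mass mixing with the other two $N$ states.

Since $F\ge1$, we have $s_2\ge m_em_c/M_E^{\max}$. The available range therefore extends at least to $50\ {\rm eV}\times(10\ {\rm TeV}/M_E^{\max})$, which includes the LSND scale.

### B. Solution for all three anomalies

Let the desired $3+1$ mass matrix be

$$
\begin{pmatrix}m&z\\ z^T&m_s\end{pmatrix}, \tag{19}
$$

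with $m\neq0$ symmetric, $z$ any complex vector, and $m_s$ in the range just found. We now allow a small bare mass. By Eq. (8) it adds $-m_{bare}M_E^{-1}M_u$ to $m_D$ at tree level. We neglect loop corrections proportional to it.

First choose $M_E$ by Eq. (14), so that $m_\nu=m$. Next choose $Y$ as above, which leaves $m_\nu$ unchanged. Finally define

$$
g=M_E^{-1}M_un_s\ne0,\qquad z'=(B_1M_u+B_2M_l)n_s-z,
$$

and take the symmetric matrix

$$
m_{bare}=\frac{z'g^\dagger+g^*z'^T}{|g|^2}-\frac{(g^Tz')\,g^*g^\dagger}{|g|^4}. \tag{20}
$$

Direct multiplication gives $m_{bare}\,g=z'$, and hence $m_Dn_s=z$.

**The restriction of Eq. (12) to $(\nu_e,\nu_\mu,\nu_\tau,N_s)$ is therefore exactly the matrix (19).** The solar, atmospheric and LSND parameters can all be prescribed independently.

It remains to estimate the effect of the other two sterile states. Take the scales of Section V C, and assume that $G$ has no accidentally small minors. Then

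$$
s_1\sim1\ {\rm GeV},\qquad s_2\sim0.1\ {\rm MeV},\qquad s_3\sim1\ {\rm eV},\qquad |g|\sim m_c/M_E .
$$

Equation (20) gives a bare mass of some tens of keV, which respects the assumption $m_{bare}\ll M_{weak}$ of Refs. [3,4].

For $n_1>0$ the construction gives

$$
Oe_2=(m_se_2-\hat Cn)/s_2=-e_1+O(10^{-5}).
$$

The other two states thus form a quasi-Dirac pair of mass $s_1$, and only one member couples through $m_t$. Their Dirac masses are of order 1 keV and 10 eV. They shift the active block by roughly $10^{-4}$ eV or less, which is small compared with all three oscillation scales.

This solution has a cost which the three-flavour solution does not. The matrix $Y$ must be tuned so that $n_2\sim10^{-5}$. We have not imposed quark flavour constraints on this $Y$, and the construction does nothing to ease the conflict between LSND and Ref. [13]. It shows that the particle content of the model is no obstacle to describing all three anomalies.

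## VII. Conclusion

Earlier studies of the alternative 422 model obtained either solar or atmospheric oscillations from its minimal particle content, and added a mirror sector for the other. We have shown that the coloured scalars already present remove this limitation.

For an explicit potential with a known global minimum, the complete one-loop mass matrix is Eq. (7), and Eq. (14) inverts it for arbitrary neutrino masses and mixings. A pairing of generations which avoids $K_L\to\mu e$ also cancels the quark and lepton hierarchies, so that the three $E$ leptons can all lie between 1 and 10 TeV for the present best fit. Current $B$ decay limits place the $SU(4)$ breaking scale for this pairing at several tens of TeV or above.

We also found a one-loop term which can dominate the right-handed neutrino masses, and an upper bound on the lightest of them. With a small bare mass and a tuned mixing matrix, that state can serve as an LSND neutrino.

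## Appendix

Here we derive the vacuum (4) and the scalar propagators.

Let $\xi_{L,R}^{ab}=\chi_{L,R}^{a1}\chi_{L,R}^{b2}-\chi_{L,R}^{a2}\chi_{L,R}^{b1}$ be the $2\times2$ minors of $\chi_{L,R}$. By the Cauchy-Binet formula, the second line of Eq. (3) equals

$$
\sum_{a<b}\left[a_5|\xi_R^{ab}|^2+a_6|\xi_L^{ab}|^2+(\lambda\,\xi_L^{ab*}\xi_R^{ab}+{\rm H.c.})\right]. \tag{A1}
$$

This is positive definite in the minors when $|\lambda|^2<a_5a_6$. Hence $V\ge0$, with equality only if every square in the first line and every minor vanishes.

At such a point $\chi_R$ has rank one and norm $w_R$, so an $SU(4)\otimes SU(2)_R$ transformation brings it to $\chi^0=w_R$. The $a_3$ term then forces $H_d=0$. The $a_2$ term and an $SU(2)_L$ rotation give $H_u=(0,u_2)$. The $a_4$ term fixes $\chi_L=\tilde\phi\chi_R/\mu$, which has rank one as required. This proves Eq. (4).

The $W_L$–$W_R$ mixing mass is proportional to $u_1u_2$. It vanishes, which is property 1.

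Because each square vanishes in the vacuum, the mass terms follow by linearising its argument. For the colourless charged scalars they are

$$
a_3|u_2h^--w_RH_d^-|^2+a_4|\mu\eta^-+w_RH_u^-|^2 .
$$

The field $H_d^0$ has only the diagonal mass term $a_3w_R^2|H_d^0|^2$. This proves property 2.

The physical charged masses are $m_{H'}^2=a_3(w_R^2+u_2^2)$ and $m_H^2=a_4(\mu^2+w_R^2)$. The orthogonal combinations are the Goldstone bosons of $W_R$ and $W_L$. Therefore

$$
\langle\eta^-H_u^+\rangle=-\frac{u_2w_L}{v^2}(\Delta_{M_{W_L}}-\Delta_{m_H}),\qquad
\langle h^+H_d^-\rangle=\frac{u_2w_R}{u_2^2+w_R^2}(\Delta_{M_{W_R}}-\Delta_{m_{H'}}). \tag{A2}
$$

When electroweak masses are neglected, the $a_4$ term gives mass $m_H$ to the whole doublet $\mu\eta-w_R\tilde H_u$. Then $\langle\eta^0H_u^0\rangle=(u_2w_L/v^2)(\Delta_0-\Delta_{m_H})$. The relative sign of the charged and neutral propagators is compensated by the $SU(2)_L$ contractions in Eq. (2), so the two components add in Eq. (9).

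Finally, $\xi_R^{4i}=w_RS^i$ and $\xi_L^{4i}=w_LR^{-1/3,i}$ to linear order. The mass squared matrix in the basis $(R^{-1/3},S)$ is therefore

$$
\begin{pmatrix}a_4\mu^2+a_6w_L^2&\lambda w_Lw_R\\ \lambda^*w_Lw_R&a_5w_R^2+a_3u_2^2\end{pmatrix},
$$

which is property 3. Every minor contains a coloured field, and this is why $\lambda$ mixes the leptoquarks without affecting the colourless scalars.
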